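\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\paragraph}[1]{\par\medskip\noindent\textit{#1}.\hspace{0.5em}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\1}{\mathbf 1}\newcommand{\dd}{\mathrm d}
\newcommand{\Wa}{\mathsf W_1}\newcommand{\Pt}{\mathrm P}\newcommand{\mm}{\mathsf m}
\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
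\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}\newcommand{\cZ}{\mathcal Z}
\newcommand{\ps}[1]{\langle #1\rangle}
\DeclareMathOperator{\Law}{Law}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spr}{spr}

\title{\bfseries Lifetime of McKean--Vlasov equilibria\\ on lattices and general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how long a stable equilibrium of a McKean--Vlasov equation survives when each particle interacts only with its $D$ neighbors in a graph. The degree is large but fixed, the noise is not small, and the graph may be infinite and directed. Under a spectral condition on the linearized interaction, and without reversibility or monotonicity, we prove that the lifetime is at least exponential in the size of the smallest dense subset of the graph, up to a correction for volume growth. For gradient systems on amenable Cayley graphs, we prove an upper bound of the same form. In particular, on the nearest-neighbor lattice $\ZZ^d$, a mean-field metastable state has lifetime $\exp(e^{\Theta(d)})$, doubly exponential in the dimension. If the edges of this lattice are oriented, the lifetime is infinite in high dimension: each such equilibrium produces an invariant measure of the infinite system, whatever its free energy. The same holds on trees of large degree. The proofs reduce the diffusions to a noisy threshold dynamics, which is then controlled by a sampling argument or by Toom's contours.
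\end{abstract}

\noindent\textbf{Keywords.} McKean--Vlasov equation; Interacting diffusions on graphs; Metastability; Non-ergodicity.

\medskip
\noindent\textbf{Mathematics Subject Classification.} Primary 60K35; Secondary 60H10, 82C26, 45D05.

\tableofcontents

\section{Introduction}

A mean-field model replaces the neighbors of a particle by the whole population. The resulting McKean--Vlasov equation may have several stable equilibria, and these are commonly read as the phases or the \emph{metastable states} of a system with local interactions. On a bounded time interval, the replacement is justified as soon as each particle has many neighbors. Metastability concerns much longer times, on which the geometry of the interactions can no longer be ignored.

When all $N$ particles interact with each other, the picture is rather complete. It goes back to the large-deviation theory of Dawson and G\"artner \cite{DG87}. Monmarch\'e \cite{Mon25} obtains exponential exit times for gradient systems with quadratic interaction, and Banerjee \cite{Ban26} identifies the exponent for gradient systems on the circle. Chan-Ashing and Cormier \cite{CC26} remove the gradient structure: using the stability theory of Cormier \cite{Cor25}, they show that the empirical measure stays near any linearly stable equilibrium for a time $e^{cN}$. In all these works, leaving the equilibrium requires a deviation of a positive fraction of the whole system.

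Less is known on other graphs. Finite-time mean-field limits hold when the degrees diverge \cite{DGL16}. Coppini \cite{Cop22} reaches times $e^{o(N)}$ for the Kuramoto model on graph sequences that approach the complete graph in a suitable norm, and Agathe-Nerine \cite{AN22} proves long-time stability for Hawkes processes on random graphs. For bounded degrees, Lacker, Ramanan and Wu \cite{LRW23} establish local convergence on finite time intervals. The long-time theory of the limit has been developed mainly for gradient systems on regular trees \cite{LZ23,HR24}.

With local interactions, a small droplet may suffice to destroy a state of an infinite system. For reversible dynamics this is the nucleation mechanism, studied by Penrose and Lebowitz \cite{PL71} for Kac potentials and by Schonmann and Shlosman \cite{SS98} for the planar Ising model. Out of equilibrium, droplets of every size may shrink. Toom \cite{Too80} proved that certain monotone cellular automata are stable under small noise for this reason, and Bennett and Grinstein \cite{BG85} pointed out that their phases then coexist on open sets of parameters. In high dimension, related questions have been studied for majority bootstrap percolation \cite{BBM09} and for zero-temperature Glauber dynamics \cite{Mor11}.

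The aim of this paper is to estimate the lifetime of a McKean--Vlasov equilibrium on an arbitrary regular graph of large degree. We keep the coefficients of \cite{CC26}, so that the dynamics is in general neither reversible nor monotone, and the noise is of order one. We find that the number $N$ of particles must be replaced by the size of the smallest set of vertices that keeps a given fraction of its edges. On $\ZZ^d$ this size is exponential in $d$, and the lifetime is doubly exponential. On trees there is no such set, and the lifetime is infinite. It is also infinite on the oriented lattice, where such sets exist but are eroded. To our knowledge, these are the first results of this kind for general interacting diffusions at fixed degree.

The proof has an analytic part and a combinatorial part. Linear stability shows that a neighborhood returns close to equilibrium in a fixed time, unless a positive fraction of the nearby neighborhoods are far from it or a rare error occurs. We then follow a deviation backward in time, and show that it can only be explained by many errors whose positions are cheap to describe.

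\subsection{The model}

A \emph{$D$-regular graph} $G$ is a finite or countable directed graph, without loops or multiple edges, in which each vertex has $D$ outgoing and $D$ incoming edges. Undirected graphs are a special case. Let $V$ be the vertex set and $N(x)$ the set of out-neighbors of $x$. The matrix $A(x,y):=D^{-1}\1_{\{y\in N(x)\}}$ is doubly stochastic. We write $\dist$ for the graph distance with orientations ignored, and $v_G(r)\le(2D+1)^r$ for the largest cardinality of a ball of radius $r$.

Given independent Brownian motions $(B^x)_{x\in V}$ in $\RR^q$, consider
\begin{equation}\label{eq:system}
\dd X^x_t=\dd B^x_t+\Big(b(X^x_t)+\frac1D\sum_{y\in N(x)}F(X^x_t,X^y_t)\Big)\dd t,\qquad x\in V.
\end{equation}
For a configuration $\xi\in(\RR^q)^V$, the local empirical measures are
\[\mu^x[\xi]:=\frac1D\sum_{y\in N(x)}\delta_{\xi_y},\qquad \mu^x_t:=\mu^x[X_t].\]
The first two assumptions are those of \cite{CC26}.
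\begin{enumerate}[label=\textbf{(H\arabic*)},ref=(H\arabic*),series=hyp]
\item\label{H1} We have $F\in C^2_b(\RR^q\times\RR^q;\RR^q)$. The drift $b$ is $C^2$ and globally Lipschitz, and for some $R,\beta>0$, $(u-v)\cdot(b(u)-b(v))\le-\beta|u-v|^2$ whenever $|u-v|\ge R$.
\end{enumerate}
Since $F$ is bounded, Picard iteration in the supremum norm over $V$, started from the uncoupled diffusions, gives a unique solution of \eqref{eq:system} for every initial configuration.

\paragraph{Mean-field limit}
Set $\Phi(\mu)(u):=\int F(u,v)\,\mu(\dd v)$. The McKean--Vlasov equation associated with \eqref{eq:system} is
\begin{equation}\label{eq:MV}
\dd X_t=\dd B_t+\big(b+\Phi(\Law(X_t))\big)(X_t)\,\dd t.
\end{equation}
\begin{enumerate}[resume*=hyp]
\item\label{H2} The probability measure $\nu$ is invariant for \eqref{eq:MV}. We set $\alpha:=\Phi(\nu)$.
\end{enumerate}
We denote by $(\Pt_t)_{t\ge0}$ the semigroup of the diffusion with drift $b+\alpha$. Its unique invariant law is $\nu$. The $1$-Wasserstein distance is denoted by $\Wa$.

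\paragraph{Stability}
Write $F^u:=F(u,\cdot)$. The Volterra kernel of \cite{Cor25} and its Laplace transform are the operators on $\mathrm H:=L^2(\nu;\mathbb C^q)$ given by
\begin{equation}\label{eq:Theta}
\Theta_th(u):=\int\nabla(\Pt_tF^u)(v)\,h(v)\,\nu(\dd v),\qquad\widehat\Theta(z):=\int_0^\infty e^{-zt}\Theta_t\,\dd t.
\end{equation}
Our stability assumption concerns the spectral radius $\spr$ of $\widehat\Theta$.
\begin{enumerate}[resume*=hyp]
\item\label{H3} For every $\omega\in\RR$, $\spr\widehat\Theta(i\omega)<1$.
\end{enumerate}
On a graph, a perturbation shaped like an eigenvector of $A$ sees the interaction multiplied by the corresponding eigenvalue, which lies in the unit disc. Assumption \ref{H3} makes all these modes stable. It is stronger than the assumption of \cite{CC26}, which concerns the homogeneous mode only, and some strengthening is unavoidable (Remark~\ref{rmq:bipartite}). For attractive gradient interactions, \ref{H3} says exactly that the second variation of the free energy at $\nu$ is positive definite (Lemma~\ref{lem:gradient}).

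\paragraph{Dense subsets}
For $\theta\in(0,1)$, define, with $\inf\emptyset=\infty$,
\begin{equation}\label{eq:profile}
\mm_G(\theta):=\inf\Big\{|S|:\ S\subset V\text{ finite and nonempty},\ \sum_{x,y\in S}A(x,y)\ge\theta|S|\Big\}.
\end{equation}
This is the size of the smallest set that keeps a fraction $\theta$ of its edges. One always has $\mm_G(\theta)\ge\theta D$. On the undirected $D$-regular tree, a finite set $S$ spans fewer than $|S|$ edges, so $\mm_G(\theta)=\infty$ when $D\ge2/\theta$.

\subsection{Main results}

The initial positions are assumed to be independent of each other and of the Brownian motions, with
\begin{equation}\label{eq:init}
\sup_{x\in V}\EE\,e^{|X^x_0|}\le M_{\rm init},\qquad\sup_{x\in V}\Wa(\Law(X^x_0),\nu)\le a_1.
\end{equation}
The product law $\nu^{\otimes V}$ is admissible when $M_{\rm init}$ is large enough (Lemma~\ref{lem:moment}).

\begin{thm}[Confinement on an arbitrary graph]\label{thm:graph}
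Assume \ref{H1}--\ref{H3}, and fix $M_{\rm init},a>0$. There are positive constants $a_1,\theta,c,C,D_0$ such that, for every $D$-regular graph $G$ with $D\ge D_0$, under \eqref{eq:init},
\begin{equation}\label{eq:main}
\PP\big(\Wa(\mu^x_t,\nu)>a\big)\le Ce^{-cD}+C(1+t)\,v_G\big(C(1+t)\big)\,e^{-c\,\mm_G(\theta)},\qquad x\in V,\ t\ge0.
\end{equation}
The last term is zero if $\mm_G(\theta)=\infty$.
\end{thm}

\begin{rmq}[The two terms]
The first term accounts for short excursions of a single neighborhood. Because of these, \eqref{eq:main} is stated at a fixed time. The second accounts for the appearance of a dense droplet somewhere in the past cone of $(x,t)$. On the complete graph with $N$ vertices, the bound is $C(1+t)e^{-cN}$ after a change of constants, which is the order found in \cite{CC26}.
\end{rmq}

The \emph{oriented lattice} $\vec\ZZ^d$ has vertex set $\ZZ^d$ and $N(x)=\{x+e_1,\dots,x+e_d\}$, so that $D=d$. Large cubes keep most of their edges, and Theorem~\ref{thm:graph} only covers a finite time horizon. Nevertheless, confinement lasts forever.

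\begin{thm}[Permanent confinement on the oriented lattice]\label{thm:oriented}
Assume \ref{H1}--\ref{H3}, and fix $M_{\rm init},a>0$. There are positive constants $a_1,c,C,d_0$ such that, on $\vec\ZZ^d$ with $d\ge d_0$, under \eqref{eq:init},
\[\sup_{t\ge0}\ \sup_{x\in\ZZ^d}\ \PP\big(\Wa(\mu^x_t,\nu)>a\big)\le Ce^{-cd}.\]
\end{thm}

\begin{cor}[Mean-field equilibria become phases]\label{cor:phases}
Assume \ref{H1}. Let $\nu_1,\dots,\nu_k$ be distinct equilibria satisfying \ref{H3}, and let $a>0$. There are $\theta,c,C,D_0>0$ with the following property. Let $G$ have degree $D\ge D_0$, and suppose that $G$ is the oriented lattice or that $\mm_G(\theta)=\infty$. Then \eqref{eq:system} has distinct invariant probability measures $\Pi_1,\dots,\Pi_k$ such that
\[\Pi_i\big(\Wa(\mu^x[\xi],\nu_i)>a\big)\le Ce^{-cD},\qquad x\in V.\]
On the oriented lattice, they can be chosen translation invariant.
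\end{cor}

We turn to upper bounds. The coefficients are said to be of \emph{gradient type} if $b=-\nabla U$ and $F(u,v)=-\nabla_uW(u,v)$, with $W\in C^3_b$ symmetric. Let $\pi_U$ be the probability measure proportional to $e^{-2U(u)}\dd u$. The free energy is
\[\cF(\mu):=\Ent(\mu\,|\,\pi_U)+\iint W\,\dd\mu\,\dd\mu.\]
By a Cayley graph we mean a group $V$ with $N(x)=xS$, where $S=S^{-1}$ is a set of $D$ elements that does not contain the identity.

\begin{thm}[Decay of metastable states]\label{thm:decay}
Assume \ref{H1} and \ref{H2}, with coefficients of gradient type, and suppose that $\nu$ is not a global minimizer of $\cF$. There are positive constants $a_*,\delta,C,D_0$ such that, on every Cayley graph $G$ of a finite or countable amenable group with $D\ge D_0$, the system started from $\nu^{\otimes V}$ satisfies
\[\frac1t\int_0^t\EE\,\Wa(\mu^x_s,\nu)\,\dd s\ge a_*\qquad\text{for all }x\in V\text{ and }t\ge e^{C\,\mm_G(1-\delta)}.\]
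\end{thm}

Thus the same function $\mm_G$ governs both bounds. For the system started from $\nu^{\otimes V}$, define the lifetime
\[\tau_G(a):=\inf\Big\{t\ge0:\ \sup_{x\in V}\EE\,\Wa(\mu^x_t,\nu)\ge a\Big\}.\]

\begin{cor}[Lifetime on lattices]\label{cor:lifetime}
Assume \ref{H3} and the hypotheses of Theorem~\ref{thm:decay}, and fix $a\in(0,a_*)$. For suitable constants $c,C>0$, the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item On the nearest-neighbor lattice $\ZZ^d$, for all large $d$,
\[\exp(e^{cd})\le\tau_G(a)\le\exp(e^{Cd}).\]
\item On $\ZZ^d$ with $d$ fixed and $N(x)=\{y:0<|y-x|_\infty\le r\}$, for all large $r$, one has $\exp(cr^d)\le\tau_G(a)\le\exp(Cr^d)$. Here $c$ and $C$ depend on $d$.
\item On oriented lattices and regular trees of large degree, $\tau_G(a)=\infty$.
\end{enumerate}
The lower bounds and (iii) hold for every $a>0$ under \ref{H1}--\ref{H3} alone.
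\end{cor}

\paragraph{Contributions}
These results carry mean-field metastability from the complete graph to every regular graph of large degree. With the same coefficients, a state can be metastable on $\ZZ^d$ and permanent on $\vec\ZZ^d$; Section~\ref{sec:models} gives an example. We do not determine the constant in the double exponent, and our upper bound is limited to gradient systems.

The argument has three main ingredients.

First, we reduce \eqref{eq:system} to a threshold dynamics with constants that do not depend on the graph. Comparing a long-range system with its deterministic limit on space-time blocks is a classical idea, see \cite{BDS89}. Here the comparison uses linear stability in place of monotonicity.

Second, we control this threshold dynamics up to the scale $e^{c\,\mm_G(\theta)}$. The errors are dependent: a dense set of $k$ errors costs only $e^{-ck}$, while a direct count of connected sets gives $D^{Ck}$. We therefore follow a sparse random sample of the deviation, in the spirit of the container method of Sapozhenko \cite{Sap87}.

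Third, on the oriented lattice we build Toom's contour on a separated net of errors, which makes the Peierls sum converge although the range of dependence contains polynomially many sites in $d$. The contour itself is due to Toom \cite{Too80}, and we follow the presentation of \cite{BS88,Gac21}; see also \cite{SST22}. The upper bound is a quantitative form of Holley's free-energy method \cite{Hol71}.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} gathers standard estimates. Section~\ref{sec:lin} studies the linearized dynamics on a graph, and Section~\ref{sec:threshold} derives the threshold dynamics. The confinement results are proved in Section~\ref{sec:confinement} and the upper bound in Section~\ref{sec:decay}. Section~\ref{sec:models} treats two families of models. The appendices contain two deterministic combinatorial lemmas.

\section{Preliminary estimates}\label{sec:prelim}

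Constants $c,C$ may change from line to line. They never depend on the graph. We fix $L>0$ at least equal to the sum of the Lipschitz constants of $b$ and $F$.

\subsection{Estimates for the linear diffusion}

The drift $b+\alpha$ is Lipschitz and dissipative at large distances. By the Wasserstein contraction of \cite[Corollary~2]{Ebe16} and the Bismut--Elworthy--Li formula \cite{EL94}, see also \cite[Section~2.1]{CC26}, there is $\lambda>0$ such that
\begin{equation}\label{eq:gradient}
\|\nabla\Pt_tg\|_\infty\le Ce^{-\lambda t}\|\nabla g\|_\infty,\qquad\|\nabla\Pt_tg\|_\infty\le C(1+t^{-1/2})e^{-\lambda t}\|g\|_\infty.
\end{equation}
The second bound is obtained from the short-time estimate and the first bound through $\Pt_t=\Pt_{t-1}\Pt_1$. Since $\nu$ is invariant and has a finite first moment, it implies
\begin{equation}\label{eq:mixing}
|\Pt_tg(v)-\ps{g,\nu}|\le Ce^{-\lambda t}(1+|v|)\|g\|_\infty,\qquad t\ge0.
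\end{equation}
Let $h_t(u)$ be bounded, continuous, and Lipschitz in $u$ uniformly in $t$. Let $\rho_t$ be the law of the diffusion with drift $b+\alpha+h_t$ started from $v$. For $g\in C^2$ with bounded first and second derivatives, It\^o's formula applied to $\Pt_{t-s}g$ gives the sensitivity formula of \cite{Cor25},
\begin{equation}\label{eq:sensitivity}
\ps{g,\rho_t}=\Pt_tg(v)+\int_0^t\ps{\nabla\Pt_{t-s}g\cdot h_s,\rho_s}\,\dd s.
\end{equation}

\subsection{Estimates for the particle system}

\begin{lem}[Moments]\label{lem:moment}
Set $\beta':=1-e^{-\beta}$ and assume the first bound in \eqref{eq:init}. There are a constant $C_0$ and random variables $\Xi^x_j\ge|X^x_j|$, $j\in\NN$, depending only on $(X^x_0,B^x)$, such that
\begin{equation}\label{eq:moment}
\EE\exp\Big(\beta'\sum_{j\in J}\Xi^x_j\Big)\le e^{C_0|J|}\qquad\text{for every finite }J\subset\NN.
\end{equation}
Moreover, $\sup_{x,t}\EE\,e^{|X^x_t|}\le C$ and $\int e^{|v|}\,\nu(\dd v)<\infty$.
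\end{lem}

\begin{proof}
By \ref{H1}, $v\cdot b(v)\le-\beta|v|^2+C|v|$ for all $v$. For $s\in[0,1]$, the function $f(s):=|X^x_{j+s}-(B^x_{j+s}-B^x_j)|$ therefore satisfies $f'\le-\beta f+C(1+|B^x_{j+s}-B^x_j|)$ almost everywhere. Hence
\[|X^x_{j+s}|\le e^{-\beta s}|X^x_j|+\Delta^x_j,\qquad\Delta^x_j:=C\Big(1+\sup_{s\le1}|B^x_{j+s}-B^x_j|\Big).\]
The $\Delta^x_j$ are independent, identically distributed, and have all exponential moments. Put $\Xi^x_j:=e^{-\beta j}|X^x_0|+\sum_{i<j}e^{-\beta(j-1-i)}\Delta^x_i$. The exponent in \eqref{eq:moment} is a linear combination of $|X^x_0|$ and the $\Delta^x_i$ with coefficients in $[0,1]$ whose sum is at most $2|J|$. Independence and the inequality $\EE e^{sZ}\le(\EE e^Z)^s$, $s\in[0,1]$, give \eqref{eq:moment}. They also bound $\EE e^{|X^x_t|}$. The same computation applies to the diffusion with drift $b+\alpha$ started from $0$, whose law converges to $\nu$.
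\end{proof}

We will use the following form of Gr\"onwall's lemma, obtained by iteration. If $e\ge0$ is bounded on $V\times[0,T]$ and $f\ge0$ is bounded on $V$, then
\begin{equation}\label{eq:gronwall}
e(t)\le f+L\int_0^t(I+A)e(s)\,\dd s\ \text{ on }[0,T]\quad\Longrightarrow\quad e(t)\le e^{LT(I+A)}f\ \text{ on }[0,T].
\end{equation}

\begin{lem}[Empirical measures]\label{lem:empirical}
There is a sequence $\delta_D\to0$, depending only on $\nu$, with the following property. If $\mu$ is the empirical measure of $D$ independent integrable random variables and $\bar\rho:=\EE\mu$, then $\EE\,\Wa(\mu,\nu)\le2\Wa(\bar\rho,\nu)+\delta_D$.
\end{lem}

\begin{proof}
Let $p_r$ be the projection onto the ball of radius $r$, acting on measures by push-forward, and let $\chi_r(v):=(|v|-r)_+$. Both maps are $1$-Lipschitz, and
\[\Wa(\mu,\nu)\le\ps{\chi_r,\mu}+\Wa(p_r\mu,p_r\bar\rho)+\Wa(\bar\rho,\nu)+\ps{\chi_r,\nu}.\]
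The first term has mean at most $\ps{\chi_r,\nu}+\Wa(\bar\rho,\nu)$. On the ball, the $1$-Lipschitz functions vanishing at $0$ admit a finite $\eta$-net. A variance bound for each element of the net shows that the second term has mean at most $2\eta+C(r,\eta)D^{-1/2}$. Let $D\to\infty$, then $\eta\to0$ and $r\to\infty$.
\end{proof}

\paragraph{Two concentration inequalities}
Let $\Psi$ be a function of $D$ independent Brownian paths on $[0,T]$, which is $(\kappa/D)$-Lipschitz in each path for the uniform norm. It is then $\kappa\sqrt{T/D}$-Lipschitz for the Cameron--Martin norm, and Gaussian concentration \cite{Led01} gives
\begin{equation}\label{eq:gauss}
\PP(\Psi>\EE\Psi+s)\le\exp\big(-Ds^2/(2\kappa^2T)\big).
\end{equation}
Next, consider finitely many nonnegative functions $\varphi_x$ of a family of independent variables, and suppose that each variable enters at most $r$ of them. Finner's inequality \cite{Fin92} states that
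\begin{equation}\label{eq:finner}
\EE\prod_x\varphi_x\le\prod_x(\EE\varphi_x^r)^{1/r}.
\end{equation}

\section{The linearized dynamics on a graph}\label{sec:lin}

\subsection{Powers of the Volterra kernel}

For a time-dependent vector field $h$, set
\[(\cT h)_t:=\int_0^t\Theta_{t-s}h_s\,\dd s,\qquad\|h\|_{\sigma,t}:=\sup_{s\le t}e^{\sigma s}\|h_s\|_\infty.\]

\begin{lem}[Geometric decay]\label{lem:powers}
Assume \ref{H1}--\ref{H3}. There are $\sigma\in(0,\lambda/2)$ and $\varrho\in(0,1)$ such that $\|\cT^kh\|_{\sigma,t}\le C\varrho^k\|h\|_{\sigma,t}$ for all $k\ge0$ and $t\ge0$.
\end{lem}

\begin{proof}
By \eqref{eq:gradient}, the integral kernel of $\Theta_t$ is bounded by $Ce^{-\lambda t}$. Thus
\begin{equation}\label{eq:Theta-bound}
\|\Theta_tf\|_\infty\le Ce^{-\lambda t}\|f\|_{\mathrm H},
\end{equation}
and $t\mapsto\Theta_t$ is Bochner integrable in the Hilbert--Schmidt class. Consequently $\omega\mapsto\widehat\Theta(i\omega)$ is norm continuous and vanishes at infinity. By \ref{H3} and Gelfand's formula, each point of $\RR\cup\{\infty\}$ has a neighborhood on which a fixed power of $\widehat\Theta(i\omega)$ has norm at most $1/2$. By compactness, $\sup_\omega\|\widehat\Theta(i\omega)^{k_0}\|\le1/4$ for some $k_0$. For small $\sigma>0$ we then have $\sup_\omega\|\widehat\Theta(i\omega-2\sigma)^{k_0}\|\le1/2$. Hence $\sup_\omega\|\widehat\Theta(i\omega-2\sigma)^k\|\le C\varrho^k$ for some $\varrho<1$.

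By Plancherel's theorem, $\cT^k$ has norm at most $C\varrho^k$ on $L^2(\RR_+,e^{4\sigma t}\dd t;\mathrm H)$. For $f\in\mathrm H$, the function $\Theta_\cdot f$ has norm at most $C\|f\|_{\mathrm H}$ in this space. The convolution kernel of $\cT^{k+2}$ is given by
\[\Theta^{*(k+2)}_tf=\int_0^t\Theta_{t-s}\big(\cT^k\Theta_\cdot f\big)_s\,\dd s.\]
By \eqref{eq:Theta-bound} and the Cauchy--Schwarz inequality, $\|\Theta^{*(k+2)}_tf\|_\infty\le C\varrho^ke^{-2\sigma t}\|f\|_{\mathrm H}$. Integrating this bound against $\|h_s\|_{\mathrm H}\le e^{-\sigma s}\|h\|_{\sigma,t}$ proves the claim for $k\ge2$. The case $k=1$ follows from \eqref{eq:Theta-bound}.
\end{proof}

\subsection{Stability of a decoupled system}

Fix $a\in(0,1]$ and a configuration $\xi$. Call a vertex $y$ \emph{good} if $\Wa(\mu^y[\xi],\nu)\le a$, and \emph{bad} otherwise. We consider the independent diffusions
\begin{equation}\label{eq:decoupled}
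\dd Y^y_t=\dd B^y_t+(b+\alpha+h^y_t)(Y^y_t)\,\dd t,\qquad Y^y_0=\xi_y,
\end{equation}
where the deterministic fields $h^y$ are defined by
\[h^y_t:=\1_{\{y\text{ good}\}}\big(\Phi(\bar\rho^y_t)-\alpha\big),\qquad\bar\rho^y_t:=\sum_zA(y,z)\rho^z_t,\qquad\rho^z_t:=\Law(Y^z_t).\]
Synchronous coupling and Picard iteration for $\sup_y\|h^y_t\|_\infty$ give a unique solution, which depends measurably on $\xi$. The fields $\alpha+h^y$ are bounded by $\|F\|_\infty$, and the drifts are $L$-Lipschitz. The individual laws $\rho^y_0$ are Dirac masses, far from $\nu$. Only their local averages can be close to it.

\begin{prop}[Uniform stability]\label{prop:decoupled}
Assume \ref{H1}--\ref{H3}. There are $a_0\in(0,1]$ and $C_1$ such that, for every $a\le a_0$, every graph and every $\xi$,
\[\Wa(\bar\rho^x_t,\nu)\le C_1e^{-\sigma t}\big(a+\Wa(\mu^x[\xi],\nu)\big),\qquad x\in V,\ t\ge0.\]
\end{prop}

\begin{proof}
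Let $w(t):=\sup_y\|h^y\|_{\sigma,t}<\infty$. Apply \eqref{eq:sensitivity} to $F^u$, average over $z\in N(y)$, and write $\rho^z_s=\nu+(\rho^z_s-\nu)$. This gives $h=f+\tilde A\cT h$, where $\tilde A$ is obtained from $A$ by setting the bad rows to zero, $f^y=0$ for bad $y$, and for good $y$,
\[f^y_t(u)=\ps{\Pt_tF^u,\mu^y[\xi]-\nu}+\sum_zA(y,z)\int_0^t\ps{\nabla(\Pt_{t-s}F^u)h^z_s,\rho^z_s-\nu}\,\dd s.\]
The matrix $\tilde A$ is substochastic and commutes with $\cT$. By Lemma~\ref{lem:powers}, $h=\sum_{k\ge0}\tilde A^k\cT^kf$ and $w(t)\le C\sup_y\|f^y\|_{\sigma,t}$.

To estimate $f$, apply \eqref{eq:sensitivity} to smooth compactly supported functions with $|g|\le1$. By \eqref{eq:mixing} and the second bound in \eqref{eq:gradient},
\[\|\rho^z_s-\nu\|_{\rm TV}\le Ce^{-\sigma s}\big(1+|\xi_z|+w(s)\big).\]
If $y$ is good, then $\sum_zA(y,z)|\xi_z|\le\ps{|\cdot|,\nu}+1$. Using also the first bound in \eqref{eq:gradient}, we obtain
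\[\|f^y_t\|_\infty\le Cae^{-\lambda t}+C\int_0^te^{-\lambda(t-s)}e^{-2\sigma s}w(s)(1+w(s))\,\dd s.\]
It follows that, for a constant $C'$,
\[w(t)\le\bar w(t):=C'a+C'\int_0^te^{-\sigma s}w(s)(1+w(s))\,\dd s.\]
As long as $\bar w\le1$, we have $\bar w'\le2C'e^{-\sigma t}\bar w$, and so $\bar w\le C'e^{2C'/\sigma}a$. Choose $a_0$ such that $C'e^{2C'/\sigma}a_0<1$. By continuity of $\bar w$, the bound then holds for all times, and $\|h^y_t\|_\infty\le Cae^{-\sigma t}$.

Finally, apply \eqref{eq:sensitivity} to a smooth $1$-Lipschitz function $g$ with bounded Hessian, and average over $N(x)$. We get
\[|\ps{g,\bar\rho^x_t-\nu}|\le Ce^{-\lambda t}\Wa(\mu^x[\xi],\nu)+Ca\int_0^te^{-\lambda(t-s)}e^{-\sigma s}\,\dd s.\]
The supremum over such $g$ is $\Wa(\bar\rho^x_t,\nu)$, which concludes the proof.
\end{proof}

\section{Reduction to a threshold dynamics}\label{sec:threshold}

The next proposition contains everything that we shall use about \eqref{eq:system} in the proofs of Theorems~\ref{thm:graph} and~\ref{thm:oriented}. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to the counting measure on $V$.

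\begin{prop}[Threshold dynamics]\label{prop:threshold}
Assume \ref{H1}--\ref{H3}, and fix $M_{\rm init}$ and $a\in(0,a_0]$. There are positive integers $T,K,D_0$ and constants $\varepsilon\in(0,1/2)$, $c,C>0$ with the following property. Let $G$ be $D$-regular with $D\ge D_0$, assume \eqref{eq:init} with $a_1=a/4$, and fix $t_0\in[0,T)$. Set
\[Q:=\frac1K\sum_{j=1}^KA^j,\qquad r_0:=4K+2.\]
Then there are random sets $\cU_n,\cZ_n\subset V$, $n\ge0$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\cU_0\subset\cZ_0$ and $\cU_{n+1}\subset\cZ_{n+1}\cup\{Q\1_{\cU_n}\ge\varepsilon\}$.
\item For all $n$ and all vertices $x_1,\dots,x_k$, not necessarily distinct, with $g:=\sum_iA(x_i,\cdot)$,
\[\PP\big(x_i\in\cZ_n\text{ for at least }k/2\text{ indices }i\big)\le3\exp\big(-ck^2/\|g\|_2^2\big).\]
\item Let $\Sigma\subset V\times\NN$ be finite, and suppose that any two of its points with the same time coordinate are at distance greater than $r_0$. Then
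\[\PP\big(x\in\cZ_n\text{ for all }(x,n)\in\Sigma\big)\le e^{-cD|\Sigma|}.\]
\item For all $x$ and $n$,
\[\PP\big(\Wa(\mu^x_{nT+t_0},\nu)>(1+4C_1)a\big)\le Ce^{-cD}+2\max_{j\le n}\PP(x\in\cU_j).\]
\end{enumerate}
\end{prop}

\begin{proof}
Set $M:=(C_0+1)/\beta'$, and choose in turn $T$, $\eta>0$, $K$ and $\varepsilon$ such that
\begin{equation}\label{eq:constants}
\begin{gathered}
2C_1e^{-\sigma T}\big(a+M+\ps{|\cdot|,\nu}\big)\le\frac a4,\qquad e^{2LT}\eta\le\frac a8,\\
2\|F\|_\infty Te^{LT}\sum_{j\ge K}\frac{(LT)^j}{j!}\le\frac a8,\qquad8\|F\|_\infty TKe^{2LT}\varepsilon\le\frac a4.
\end{gathered}
\end{equation}
The degree $D_0$ is chosen last. Let $\cG_t$ be the $\sigma$-field generated by $X_0$ and the Brownian motions up to time $t$, and let $\cB_n:=\{x:\Wa(\mu^x_{nT},\nu)>a\}$ be the set of bad vertices at time $nT$.

\paragraph{Step 1. The errors}
For $n\ge0$, let $Y$ solve \eqref{eq:decoupled} with $\xi=X_{nT}$, driven by the Brownian increments after time $nT$. The laws $\rho^y_t$ are conditional laws given $\cG_{nT}$. Define
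\[\zeta_x:=\int_0^T\Big|\sum_yA(x,y)\big(F(Y^x_s,Y^y_s)-\Phi(\rho^y_s)(Y^x_s)\big)\Big|\,\dd s,\qquad\omega_x(t):=\Wa(\mu^x[Y_t],\nu).\]
There are three types of errors:
\begin{align*}
\cE^1_n&:=\big\{x:\ \zeta_x>\eta,\text{ or }\omega_x(t)>2\Wa(\bar\rho^x_t,\nu)+a/4\text{ for some }t\in\{t_0,T\}\big\},\quad n\ge0,\\
\cE^2_n&:=\Big\{x:\ \sum_yA(x,y)\Xi^y_{nT}>M\Big\},\quad n\ge0,\qquad\qquad\cE^3_{-1}:=\cB_0.
\end{align*}
The other sets $\cE^i_n$ are empty, and $\cE_n:=\cE^1_n\cup\cE^2_n\cup\cE^3_n$ for $n\ge-1$. We claim that, for some $c_0>0$ and all large $D$,
\begin{equation}\label{eq:single}
\PP(x\in\cE^i_n)\le e^{-c_0(D+1)},
\end{equation}
where, for $i=1$, the bound holds conditionally on $\cG_{nT}$.

For $i=1$, work conditionally on $\cG_{nT}$. The path $Y^y$ is an $e^{LT}$-Lipschitz function of its driving Brownian path. Thus \eqref{eq:gauss} applies to $\omega_x(t)$, whose mean is at most $2\Wa(\bar\rho^x_t,\nu)+\delta_D$ by Lemma~\ref{lem:empirical}. Conditionally also on $Y^x$, the sum in $\zeta_x$ is an average of $D$ bounded independent centered variables, since $x\notin N(x)$. Hence $\zeta_x$ has conditional mean at most $CD^{-1/2}$, and \eqref{eq:gauss} applies to it as well.

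For $i=2$, Markov's inequality and \eqref{eq:moment} give the bound $e^{-\beta'MD+C_0D}=e^{-D}$.

For $i=3$, use the notation of the proof of Lemma~\ref{lem:empirical}, with $r$ such that $M_{\rm init}e^{-r}\le a/16$. Then $\EE e^{\chi_r(X^y_0)}\le1+a/16$, so $\PP(\ps{\chi_r,\mu^x_0}>a/8)\le e^{-aD/16}$. By that lemma, $\Wa(p_r\mu^x_0,\nu)$ has mean at most $a/2+\delta_D+a/16$. By the bounded-differences inequality, it exceeds $7a/8$ with probability at most $e^{-cD}$. Since $\Wa(\mu^x_0,\nu)\le\Wa(p_r\mu^x_0,\nu)+\ps{\chi_r,\mu^x_0}$, the claim follows.

\paragraph{Step 2. One time block}
Set $e_y(t):=|X^y_{nT+t}-Y^y_t|$, which is bounded on $V\times[0,T]$. Comparing the drifts gives the inequality on the left of \eqref{eq:gronwall}, with $f_y=\zeta_y$ if $y\notin\cB_n$ and $f_y=2\|F\|_\infty T$ if $y\in\cB_n$. In both cases $f\le\eta+2\|F\|_\infty T\,\1_{\cB_n\cup\cE_n}$. Expanding $Ae^{LT(I+A)}$ in powers of $A$ and using \eqref{eq:constants}, we find, for $t\le T$,
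\[\Wa(\mu^x_{nT+t},\mu^x[Y_t])\le(Ae(t))_x\le\frac a4+2\|F\|_\infty TKe^{2LT}\,Q\1_{\cB_n\cup\cE_n}(x).\]
Define
\[\cU_n:=\{Q\1_{\cB_n}\ge2\varepsilon\},\qquad\cO_n:=\cU_n\cup\cE_n\cup\{Q\1_{\cE_n}\ge2\varepsilon\}.\]
If $x\notin\cO_n$, the preceding bound is at most $a/2$. The definition of $\cE^1_n$ and Proposition~\ref{prop:decoupled} then give
\begin{equation}\label{eq:block}
\Wa(\mu^x_{nT+t},\nu)\le\frac{3a}4+2C_1e^{-\sigma t}\big(a+\Wa(\mu^x_{nT},\nu)\big),\qquad t\in\{t_0,T\}.
\end{equation}
Since $x\notin\cE^2_n$, we have $\Wa(\mu^x_{nT},\nu)\le M+\ps{|\cdot|,\nu}$. For $t=T$, the right-hand side is therefore at most $a$. We have proved that
\begin{equation}\label{eq:indicator}
\1_{\cB_{n+1}}\le\1_{\cO_n}\le\1_{\cU_n}+(2\varepsilon)^{-1}(I+Q)\1_{\cE_n}.
\end{equation}
Set $\tilde Q:=(Q+Q^2)/2$ and $\cZ_n:=\{\tilde Q\1_{\cE_{n-1}}\ge\varepsilon^2\}$ for $n\ge0$. Then $\cU_0\subset\cZ_0$, because $\cB_0=\cE_{-1}$. If $x\in\cU_{n+1}$, applying $Q$ to \eqref{eq:indicator} gives $2\varepsilon\le Q\1_{\cU_n}(x)+\varepsilon^{-1}\tilde Q\1_{\cE_n}(x)$. This proves (i).

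By \eqref{eq:block} with $t=t_0$, the event in (iv) implies $x\in\cO_n\cup\cB_n$. Taking expectations in \eqref{eq:indicator}, at times $n$ and $n-1$, and using \eqref{eq:single} proves (iv).

\paragraph{Step 3. Joint probabilities of errors}
Fix $i$ and $n$, and condition on $\cG_{nT}$ if $i=1$. The event $\{x\in\cE^i_n\}$ depends only on independent variables attached to the vertices of $\{x\}\cup N(x)$. Each vertex belongs to $D+1$ of these sets. For a finitely supported $w:V\to[0,1]$, \eqref{eq:finner}, \eqref{eq:single} and the inequality $e^{sw_x}-1\le w_xe^s$ yield
\begin{equation}\label{eq:laplace}
\EE\exp\big(c_0\ps{w,\1_{\cE^i_n}}\big)\le\prod_x(1+w_x)^{1/(D+1)}\le e^{\|w\|_1/D}.
\end{equation}

To prove (ii), let $\tilde g:=\sum_j\tilde Q(x_j,\cdot)$. This is the product of the row vector $g$ with a doubly stochastic matrix, so $\|\tilde g\|_1=k$ and $\|\tilde g\|_2\le\|g\|_2$. On the event in (ii), $\ps{\tilde g,\1_{\cE_{n-1}}}\ge\varepsilon^2k/2$. Put $s:=4\|g\|_2^2/(\varepsilon^2k)$. The mass of $\tilde g$ on $\{\tilde g>s\}$ is at most $\|g\|_2^2/s=\varepsilon^2k/4$. Hence $w:=s^{-1}\tilde g\1_{\{\tilde g\le s\}}$ satisfies $\ps{w,\1_{\cE^i_{n-1}}}\ge\varepsilon^2k/(12s)$ for some $i$. By \eqref{eq:laplace}, this has probability at most
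\[3\exp\Big(-\Big(\frac{c_0\varepsilon^2}{12}-\frac1D\Big)\frac ks\Big),\]
which gives (ii) for large $D$.

To prove (iii), note that $x\in\cZ_n$ implies $y\in\cE^i_{n-1}$ for some $i$ and some $y$ with $\dist(x,y)\le2K$. There are at most $(3(2D+1)^{2K})^{|\Sigma|}$ ways to choose such a pair $(y,i)$ for every point of $\Sigma$. For each choice, some type $i$ occurs $p\ge|\Sigma|/3$ times. At any given time, the corresponding vertices $y$ are at mutual distance greater than $2$, so the sets $\{y\}\cup N(y)$ are disjoint. The probability that these $p$ errors all occur is at most $e^{-cDp}$. For $i=3$ this follows from independence, and for $i=1$ from conditional independence and successive conditioning. For $i=2$, the errors force a sum of $Dp$ variables $\Xi^z_j$, with distinct indices $(z,j)$, to exceed $MDp$. By \eqref{eq:moment} and independence in $z$, this has probability at most $e^{-Dp}$. For large $D$, the number of choices is absorbed by decreasing $c$.
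\end{proof}

\section{Proof of the confinement results}\label{sec:confinement}

We apply Proposition~\ref{prop:threshold} with $a$ replaced by $\min\{a_0,a/(1+4C_1)\}$, and we write $t=nT+t_0$. By (iv), it remains to bound $\PP(x\in\cU_n)$.

\subsection{Proof of Theorem~\ref{thm:graph}}

Choose $\theta>0$ such that $96\sqrt{2\theta}\le\varepsilon^2/2$. Write $\mm:=\mm_G(\theta)$ and $\kappa:=D^{-1/2}$. A \emph{$k$-chain} is a list of vertices $(x_1,\dots,x_k)$, with repetitions allowed, such that
\begin{equation}\label{eq:chain}
\sum_{i<k}\dist(x_i,x_{i+1})\le4Kk,\qquad\Big\|\sum_{i\le k}A(x_i,\cdot)\Big\|_2^2\le\kappa k.
\end{equation}
The first condition makes chains easy to count. The second says that the neighborhoods of the $x_i$ overlap little. A single vertex is a $1$-chain. A chain is \emph{faulty at time $n$} if at least half of its entries lie in $\cZ_n$.

\paragraph{Step 1. Faulty chains are rare}
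A $k$-chain is obtained by marking $k$ times, with repetition, along a lazy walk with $4Kk$ steps. There are thus at most $D^{Ck}$ such chains with a given first entry. The function $g=\sum_iA(x_i,\cdot)$ satisfies both $\|g\|_2^2\le k^2/D$ and $\|g\|_2^2\le\kappa k$. By Proposition~\ref{prop:threshold}(ii) and a union bound, for large $D$,
\begin{equation}\label{eq:faulty}
\PP\big(\text{some $k$-chain starting at $y$ is faulty at time }n\big)\le3e^{-c(D+k\sqrt D)}.
\end{equation}

\paragraph{Step 2. Chains grow backward in time}
We show that a chain which is not faulty has a longer chain in its past.

\begin{lem}[Backward step]\label{lem:backward}
Let $D\ge64$ and $k\le\theta\kappa\mm$. Let $(x_1,\dots,x_k)$ be a $k$-chain in $\cU_{n+1}$ that is not faulty at time $n+1$. Then $\cU_n$ contains a $2k$-chain and a $k$-chain, all of whose entries lie within distance $K$ of $\{x_1,\dots,x_k\}$.
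\end{lem}

\begin{proof}
The statement is deterministic, and the randomness used below is auxiliary. More than $k/2$ indices $i$ satisfy $x_i\notin\cZ_{n+1}$, and hence $Q\1_{\cU_n}(x_i)\ge\varepsilon$. For each of them, draw four independent vertices from the law $Q(x_i,\cdot)$ conditioned on $\cU_n$. This law is bounded by $\varepsilon^{-1}Q(x_i,\cdot)$. Listing the samples in the order of $i$ gives $y_1,\dots,y_l\in\cU_n$, with $2k\le l\le4k$.

Let $g:=\sum_iA(x_i,\cdot)$ and $g':=\sum_jA(y_j,\cdot)$. Write $Q=AQ'$, where $Q'$ is doubly stochastic and commutes with $A$. Then $0\le\EE g'\le4\varepsilon^{-1}gAQ'$ pointwise. Each term of $g'$ has squared norm $1/D$, so independence gives
\[\EE\|g'\|_2^2\le16\varepsilon^{-2}\|gA\|_2^2+4k/D.\]
We now use the absence of small dense sets. Since $\|g\|_1=k\le\theta\kappa\mm$ and $\|g\|_2^2\le\kappa k$, Lemma~\ref{lem:nash} gives $\|gA\|_2^2\le6\sqrt{2\theta}\,\kappa k$. By the choice of $\theta$ and since $D\ge64$, we get $\EE\|g'\|_2^2\le\kappa k$. Fix an outcome with $\|g'\|_2^2\le\kappa k$. By nonnegativity, this bound also holds for every sublist.

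Each sample is within distance $K$ of the vertex from which it was drawn. Hence $\sum_{j<2k}\dist(y_j,y_{j+1})\le4Kk+2K\cdot2k=8Kk$, and $(y_1,\dots,y_{2k})$ is a $2k$-chain. One of its two halves has length at most $4Kk$, and is a $k$-chain.
\end{proof}

\paragraph{Step 3. Conclusion}
For large $D$, we have $\theta\kappa\mm\ge\theta^2\sqrt D\ge1$. Let $k_*$ be the largest power of $2$ not exceeding $\theta\kappa\mm$, with $k_*=\infty$ if $\mm=\infty$, and set $k_j:=\min\{2^j,k_*\}$.

Suppose that $x\in\cU_n$. Starting from the $1$-chain $(x)$, apply Lemma~\ref{lem:backward} repeatedly until a faulty chain appears. After $j$ steps we have a $k_j$-chain in $\cU_{n-j}$, within distance $Kj$ of $x$. Since $\cU_0\subset\cZ_0$, the procedure stops at some $j\le n$. By \eqref{eq:faulty} and the inequality $k_*\sqrt D\ge\theta\mm/2$,
\begin{align*}
\PP(x\in\cU_n)&\le3\sum_{j\ge0}(2D+1)^{Kj}e^{-c(D+2^j\sqrt D)}+3n\,v_G(Kn)\,e^{-ck_*\sqrt D}\\
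&\le Ce^{-cD}+3n\,v_G(Kn)\,e^{-c\theta\mm/2}.
\end{align*}
Together with Proposition~\ref{prop:threshold}(iv), this proves \eqref{eq:main}.\qed

\subsection{Proof of Theorem~\ref{thm:oriented}}

Here $D=d$, and $\dist$ is the $\ell^1$ distance.

\paragraph{Step 1. Erosion}
Fix an integer $m>2K/\varepsilon$. For $d\ge m$, split $\{1,\dots,d\}$ into groups $I_1,\dots,I_m$ of size at most $2d/m$, and define
\[\ell_i(x):=\sum_{j=1}^dx_j-m\sum_{j\in I_i}x_j,\qquad1\le i\le m.\]
Then $\sum_i\ell_i=0$ and $|\ell_i(x)|\le m|x|_1$. The measure $Q(x,\cdot)$ is the law of the endpoint of a walk from $x$ with between $1$ and $K$ steps, each uniform in $\{e_1,\dots,e_d\}$. The walk uses a direction in $I_i$ with probability at most $2K/m<\varepsilon$. If it does not, $\ell_i$ increases by at least $1$. By Proposition~\ref{prop:threshold}(i), if $x\in\cU_j\setminus\cZ_j$, then $j\ge1$ and for each $i$ there is
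\begin{equation}\label{eq:parents}
x^i\in\cU_{j-1}\quad\text{with}\quad\dist(x,x^i)\le K,\qquad\ell_i(x^i)\ge\ell_i(x)+1.
\end{equation}

\paragraph{Step 2. Explanation by separated errors}
For each $j$, choose a maximal subset $\cZ'_j\subset\cZ_j$ whose points are at mutual distance greater than $r_0$. We form a structure with two kinds of nodes. Each $x\in\cU_j$ gives an ordinary node, with position $x$ and level $j$. Each $z\in\cZ'_j$ gives a \emph{leaf}, with position $z$ and level $j-1$. An ordinary node $(x,j)$ has $m$ parents. If $x\notin\cZ_j$, they are the ordinary nodes given by \eqref{eq:parents}. If $x\in\cZ_j$, they are all equal to one leaf $z\in\cZ'_j$ with $\dist(x,z)\le r_0$.

Suppose that $x\in\cU_n$, and apply Lemma~\ref{lem:toom} to the finite set formed by $(x,n)$ and its ancestors. It gives $p\ge1$ and a connected graph with at most $C_2p$ edges that contains $(x,n)$ and $p$ leaves. Each edge changes the position by at most $2r_0$ and the level by at most $1$. The integer $C_2$ does not depend on $d$. The leaves define a set $\Sigma$ of $p$ points $(z,j)$ with $z\in\cZ_j$, which is separated as in Proposition~\ref{prop:threshold}(iii).

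\paragraph{Step 3. The Peierls sum}
The graph can be explored by a lazy walk from $(x,n)$ with $2C_2p$ steps, and $\Sigma$ is determined by marking some of the visited points. The number of possible sets $\Sigma$ of size $p$ is therefore at most
\[\big(3(2d+1)^{2r_0}\big)^{2C_2p}\,2^{2C_2p+1}\le d^{Cp}.\]
By Proposition~\ref{prop:threshold}(iii), for large $d$ and all $n$,
\[\PP(x\in\cU_n)\le\sum_{p\ge1}d^{Cp}e^{-cdp}\le e^{-cd/2}.\]
Proposition~\ref{prop:threshold}(iv) concludes the proof.\qed

\subsection{Proof of Corollary~\ref{cor:phases}}

We may assume that $2a<\min_{i\ne j}\Wa(\nu_i,\nu_j)$. The process is Feller for the product topology. Indeed, let $e_x(t)$ be the distance at $x$ between the solutions started from $\xi$ and $\xi'$ with the same noise. Since $F$ is bounded and Lipschitz, on a bounded time interval
\[e_x(t)\wedge1\le C(|\xi_x-\xi'_x|\wedge1)+C\int_0^t\sum_yA(x,y)(e_y(s)\wedge1)\,\dd s.\]
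Iteration and dominated convergence show that $e_x(t)\to0$ when $\xi'\to\xi$ coordinatewise.

Start the system from $\nu_i^{\otimes V}$. By Lemma~\ref{lem:moment}, the time averages of its law are tight. By the Krylov--Bogoliubov argument, any limit point $\Pi_i$ is invariant. On the oriented lattice it is also translation invariant. The set $\{\Wa(\mu^x[\xi],\nu_i)>a\}$ is open, so the bound of Theorem~\ref{thm:graph} or~\ref{thm:oriented} passes to the limit. The $\Pi_i$ are distinct as soon as $Ce^{-cD}<1/2$.\qed

\section{Proof of Theorem~\ref{thm:decay} and Corollary~\ref{cor:lifetime}}\label{sec:decay}

The idea is that the dynamics equilibrates on a set with small boundary in a time exponential in its size, and that $\nu$ is unlikely in equilibrium on such a set.

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Set $w(u):=\int W(u,v)\,\nu(\dd v)$ and $z:=\int e^{-2w}\dd\pi_U$. By \ref{H2}, $\nu=z^{-1}e^{-2w}\pi_U$, so $\cF(\nu)=-\ps{w,\nu}-\log z$. Fix $\nu'$ with $\cF(\nu')<\cF(\nu)$. Let $a,\delta\in(0,1/2)$, to be chosen below. By amenability $\mm_G(1-\delta)$ is finite. Let $\Lambda$ attain it, so that $\sum_{x\in\Lambda,y\notin\Lambda}A(x,y)\le\delta|\Lambda|$ and $|\Lambda|\ge D/2$. Define
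\[\varphi(\xi):=\Big(1-\frac1{a|\Lambda|}\sum_{x\in\Lambda}\Wa(\mu^x[\xi],\nu)\Big)_+.\]

\paragraph{Step 1. The local Gibbs measures}
Given $\xi$ outside $\Lambda$, let $\gamma^\xi_\Lambda$ be the probability measure proportional to $e^{-H_\Lambda}\pi_U^{\otimes\Lambda}$, where
\[H_\Lambda(\xi):=\sum_{(x,y):\ x\in\Lambda\text{ or }y\in\Lambda}A(x,y)W(\xi_x,\xi_y).\]
On $\{\varphi>0\}$, with $\simeq$ denoting equality up to $C(a+\delta)|\Lambda|$, we have
\[H_\Lambda\simeq\sum_{x\in\Lambda}\ps{W(\xi_x,\cdot),\mu^x[\xi]}\simeq\sum_{x\in\Lambda}w(\xi_x)\simeq\sum_{x\in\Lambda}\ps{w,\mu^x[\xi]}\simeq|\Lambda|\ps{w,\nu}.\]
The first and third relations use the smallness of the boundary. The other two use $\varphi>0$ and the Lipschitz property of $W$. Thus $H_\Lambda\simeq2\sum_{x\in\Lambda}w(\xi_x)-|\Lambda|\ps{w,\nu}$ on this set, and
\[\int\varphi\,e^{-H_\Lambda}\dd\pi_U^{\otimes\Lambda}\le e^{-|\Lambda|(\cF(\nu)-C(a+\delta))}.\]
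On the other hand, the Gibbs variational inequality with the trial law $(\nu')^{\otimes\Lambda}$ gives
\[\int e^{-H_\Lambda}\dd\pi_U^{\otimes\Lambda}\ge e^{-|\Lambda|(\cF(\nu')+C\delta)}.\]
Choosing $a$ and $\delta$ small, and then $D_0$ large, we obtain $\gamma^\xi_\Lambda(\varphi)\le1/8$ for every $\xi$.

By \ref{H1}, $u\cdot\nabla U(u)\ge|u|$ for large $|u|$, which implies a Poincar\'e inequality for $\pi_U$ \cite{BBCG08}. It tensorizes, and a perturbation by $e^{-H_\Lambda}$ multiplies its constant by at most $e^{2\|H_\Lambda\|_\infty}$ \cite{HS87}. So $\gamma:=\gamma^\xi_\Lambda$ has Poincar\'e constant at most $e^{C|\Lambda|}$. For smooth $f>0$, it follows that
\begin{equation}\label{eq:local}
\gamma(f\varphi)\le2\gamma(\sqrt f)^2\gamma(\varphi)+2\Var_\gamma(\sqrt f)\le\frac14\gamma(f)+2e^{C|\Lambda|}\gamma\big(|\nabla_\Lambda\sqrt f|^2\big).
\end{equation}

\paragraph{Step 2. Entropy production}
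For a finite $\Gamma\subset V$, let $X^\Gamma$ solve \eqref{eq:system} on $\Gamma$, with the terms $y\notin\Gamma$ deleted. We use the same initial data and Brownian motions as for $X$. This diffusion is reversible for the probability measure $\gamma_\Gamma$ proportional to $\exp(-\sum_{x,y\in\Gamma}A(x,y)W(\xi_x,\xi_y))\,\pi_U^{\otimes\Gamma}$. Let $f_s$ be the density of $X^\Gamma_s$ with respect to $\gamma_\Gamma$. Since $W$ is bounded, the entropy dissipation identity gives
\begin{equation}\label{eq:dissipation}
2\int_0^t\gamma_\Gamma\big(|\nabla\sqrt{f_s}|^2\big)\,\dd s\le\Ent(\nu^{\otimes\Gamma}\,|\,\gamma_\Gamma)\le C|\Gamma|.
\end{equation}
Fix $r\ge2$, and let $\Gamma^\circ$ be the set of $g\in V$ such that the $r$-neighborhood of $g\Lambda$ lies in $\Gamma$. By amenability, we can choose a nonempty $\Gamma$ with $|\Gamma^\circ|\ge|\Gamma|/2$. Let $\varphi_g$ be the translate of $\varphi$ by $g$. For $g\in\Gamma^\circ$, the conditional laws of $\gamma_\Gamma$ on $g\Lambda$ are translates of the measures $\gamma^\xi_\Lambda$. Integrating \eqref{eq:local} over the remaining coordinates gives
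\[\EE\varphi_g(X^\Gamma_s)\le\frac14+2e^{C|\Lambda|}\gamma_\Gamma\big(|\nabla_{g\Lambda}\sqrt{f_s}|^2\big).\]
Each vertex belongs to $|\Lambda|$ translates of $\Lambda$. By \eqref{eq:dissipation},
\begin{equation}\label{eq:average}
\frac1{t|\Gamma^\circ|}\sum_{g\in\Gamma^\circ}\int_0^t\EE\varphi_g(X^\Gamma_s)\,\dd s\le\frac14+\frac{C|\Lambda|e^{C|\Lambda|}}t.
\end{equation}

\paragraph{Step 3. The infinite system}
Fix $t$. Apply \eqref{eq:gronwall} on $[0,t]$ to $e_y(s):=|X^y_s-X^{\Gamma,y}_s|\1_{\{y\in\Gamma\}}$. The source term equals $\|F\|_\infty t$ at the vertices of $\Gamma$ with a neighbor outside $\Gamma$, and vanishes elsewhere. Since $\varphi$ is Lipschitz, $\varphi_g(X^\Gamma_s)-\varphi_g(X_s)\to0$ as $r\to\infty$, uniformly in $g\in\Gamma^\circ$ and $s\le t$. The law of $X_s$ is invariant under left translations. Hence \eqref{eq:average} gives $t^{-1}\int_0^t\EE\varphi(X_s)\,\dd s\le1/2$ for $t\ge e^{C'|\Lambda|}$, with $C'$ large enough. Since $\EE\varphi(X_s)\ge1-a^{-1}\EE\,\Wa(\mu^x_s,\nu)$, the theorem holds with $a_*=a/2$.
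\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lifetime}]
By Lemma~\ref{lem:moment} and the Cauchy--Schwarz inequality,
\[\EE\,\Wa(\mu^x_t,\nu)\le a/2+C\,\PP\big(\Wa(\mu^x_t,\nu)>a/2\big)^{1/2}.\]
Thus (iii) follows from Theorems~\ref{thm:graph} and~\ref{thm:oriented}. For (i) and (ii), it remains to estimate $\mm_G$ and $v_G$.

On the nearest-neighbor lattice, a cube of side $l$ keeps a fraction $1-1/l$ of its edges. So $\mm_G(1-\delta)\le\lceil1/\delta\rceil^d$, and Theorem~\ref{thm:decay} gives the upper bound. For the lower bound, we recall the usual entropy proof of the edge-isoperimetric inequality. Let $Z$ be uniform on a finite set $S$. The entropy of $Z$ is at least the sum over $i$ of the conditional entropies of $Z_i$ given the other coordinates. An axis-parallel line containing $l\ge1$ points of $S$ carries at most $l-1$ edges of $S$, and $l\log_2l\ge2(l-1)$. Summing over all such lines,
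\[|S|\log_2|S|\ge\sum_{\text{lines}}l\log_2l\ge2d\sum_{x,y\in S}A(x,y).\]
Therefore $\mm_G(\theta)\ge4^{\theta d}$. Since $v_G(s)\le(2s+1)^d$, the last term of \eqref{eq:main} is at most $\exp(Cd\,2^{\theta d}-c\,4^{\theta d})$ for $t\le\exp(2^{\theta d})$. This tends to $0$, and (i) follows.

In case (ii), $\mm_G(\theta)\ge\theta D\ge\theta r^d$ and $v_G(s)\le(2rs+1)^d$. A cube of side $lr$ keeps a fraction at least $(1-2/l)^d$ of its edges, so $\mm_G(1-\delta)\le Cr^d$. The two bounds follow in the same way.
\end{proof}

\section{Application to two families of models}\label{sec:models}

\subsection{An interacting Ornstein--Uhlenbeck model}

Take $q=1$, $b(u)=-u$ and $F(u,v)=\phi(v)$ with $\phi\in C^2_b(\RR)$. Set $g(\alpha):=\ps{\phi,\cN(\alpha,1/2)}$. The equilibria are the Gaussian laws $\cN(\alpha,1/2)$ with $\alpha=g(\alpha)$. The range of $\Theta_t$ consists of constants, and $(\Pt_t\phi)'=e^{-t}\Pt_t(\phi')$ gives $\Theta_t\1=e^{-t}g'(\alpha)\1$. The only possible nonzero eigenvalue of $\widehat\Theta(i\omega)$ is therefore $g'(\alpha)/(1+i\omega)$, and
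\[\text{\ref{H3} holds if and only if }|g'(\alpha)|<1.\]
For nondecreasing $\phi$, this is the usual stability condition $g'(\alpha)<1$. If $\phi$ is a smooth staircase with long plateaus crossing the diagonal, each plateau yields such an equilibrium. Corollary~\ref{cor:phases} then gives nearest-neighbor systems with any prescribed number of invariant measures, at least. For the cosine model $\phi=J\cos$, the condition reads $|\alpha\tan\alpha|<1$. It holds for the equilibrium simulated in \cite[Figure~1]{CC26}, where $\alpha\tan\alpha\simeq0.83$.

\begin{rmq}[Mean-field stability is not enough]\label{rmq:bipartite}
Suppose that $g'(\alpha)<-1$. The equilibrium is then stable for \eqref{eq:MV}. On the complete bipartite graph, start the two classes from $\cN(m_+,1/2)$ and $\cN(m_-,1/2)$. Comparing with independent Ornstein--Uhlenbeck processes through \eqref{eq:gronwall} shows that, as $D\to\infty$, the two means follow $\dot m_\pm=-m_\pm+g(m_\mp)$ on bounded time intervals. The point $(\alpha,\alpha)$ is a saddle of this system. Hence the conclusion of Theorem~\ref{thm:graph} fails.
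\end{rmq}

\subsection{Gradient models}

For coefficients of gradient type, let $L^2_0(\nu)$ be the space of centered functions. Let $\cK$ be the self-adjoint operator on it defined by $\ps{f,\cK f'}=\iint W(u,v)f(u)f'(v)\,\nu(\dd u)\nu(\dd v)$. The second variation of $\cF$ at $\nu$ is $I+2\cK$.

\begin{lem}[Stability criterion]\label{lem:gradient}
Assumption \ref{H3} holds if and only if $2\|\cK\|<1$. In particular, if $\cK\le0$, it is equivalent to the positive definiteness of $I+2\cK$.
\end{lem}

\begin{proof}
The generator $\cL$ of $(\Pt_t)$ is self-adjoint on $L^2_0(\nu)$ with a spectral gap, and $\int\nabla f\cdot\nabla f'\,\dd\nu=-2\int f\cL f'\,\dd\nu$. Thus $\nabla(i\omega-\cL)^{-1}$ is bounded from $L^2_0(\nu)$ to $\mathrm H$. Let $\mathcal C$ be its transpose for the bilinear pairing. By \eqref{eq:Theta}, $\widehat\Theta(i\omega)=-(\nabla\cK)\,\mathcal C$. This operator has the same nonzero spectrum as
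\[-\mathcal C\,(\nabla\cK)=-2(-\cL)(i\omega-\cL)^{-1}\cK.\]
The factor $(-\cL)(i\omega-\cL)^{-1}$ is a contraction, and is the identity when $\omega=0$. Hence $\sup_\omega\spr\widehat\Theta(i\omega)=2\|\cK\|$, attained at $\omega=0$.
\end{proof}

\paragraph{A metastable state}
Take $q=1$, $U(u)=u^2/2$ and
\[W(u,v)=-J\tanh u\tanh v-h(\tanh u+\tanh v).\]
Set $\psi(s):=\log\int e^{s\tanh u}\,\pi_U(\dd u)$. The equilibria are proportional to $e^{2(Jm+h)\tanh}\pi_U$, where $m=\psi'(2Jm+2h)$. For $J>0$, Lemma~\ref{lem:gradient} shows that \ref{H3} is the condition $2J\psi''(2Jm+2h)<1$.

Since $\psi'$ is positive and bounded on $(0,\infty)$, there is $s>0$ with $s\psi''(s)<\psi'(s)$. Take $J:=s/(2\psi'(s))$. For $h=0$, the value $m=-\psi'(s)$ defines an equilibrium satisfying \ref{H3}. By the implicit function theorem, it persists for small $h>0$, with $m<0$. Reflecting it through the origin lowers the free energy by $4h|m|$, so it is not a global minimizer. Corollary~\ref{cor:lifetime} applies: this state decays after a time $\exp(e^{\Theta(d)})$ on $\ZZ^d$, and never decays on $\vec\ZZ^d$ for large $d$.

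\appendix

\section{A Nash-type inequality}\label{app:nash}

The following estimate is a variant of the usual passage from an isoperimetric profile to a spectral profile, see \cite{GMT06}.

\begin{lem}[Spreading of small masses]\label{lem:nash}
Let $\mm=\mm_G(\theta)$. Every finitely supported $g:V\to[0,\infty)$ satisfies
\[\|gA\|_2^2\le4\sqrt{2\theta}\,\|g\|_2^2+2\sqrt{2/\mm}\,\|g\|_1\|g\|_2.\]
\end{lem}

\begin{proof}
Let $f\ge0$ be supported on fewer than $\mm$ vertices. Applying \eqref{eq:profile} to the level sets of $f^2$ and integrating gives $\sum_{x,y}A(x,y)\min\{f(x),f(y)\}^2\le\theta\|f\|_2^2$. The same sum with the maximum is at most $2\|f\|_2^2$. By the Cauchy--Schwarz inequality, $\ps{fA,f}\le\sqrt{2\theta}\|f\|_2^2$. Now let $f_1,f_2\ge0$ be nonzero, with supports whose union has fewer than $\mm$ points. Taking $f=f_1/\|f_1\|_2+f_2/\|f_2\|_2$ gives
\[\ps{f_1A,f_2}\le4\sqrt{2\theta}\,\|f_1\|_2\|f_2\|_2.\]

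Assume $g\ne0$ and set $u:=gA$, so that $\|u\|_1=\|g\|_1$ and $\|u\|_2\le\|g\|_2$. Split $g=g^>+g^\le$ and $u=u^>+u^\le$ according to whether the value exceeds $2\|g\|_1/\mm$. Each of $g^>$ and $u^>$ is supported on fewer than $\mm/2$ points. Each of $g^\le$ and $u^\le$ has squared $\ell^2$ norm at most $2\|g\|_1^2/\mm$. The claim follows from
\[\|u\|_2^2=\ps{g^>A,u^>}+\ps{g^\le A,u}+\ps{g^>A,u^\le},\]
since $A$ is a contraction of $\ell^2(V)$.
\end{proof}

\section{Construction of Toom's contour}\label{app:toom}

We give the argument of \cite{Too80,BS88,Gac21} in the form needed above, where the constant must be independent of the dimension.

\begin{lem}[Contour]\label{lem:toom}
Let $\cW$ be a finite set of nodes, each with a position in $\ZZ^d$ and a level in $\ZZ$. Suppose that each node $u$ is either a leaf or has parents $u^1,\dots,u^m\in\cW$, not necessarily distinct, which lie one level lower and within $\ell^1$ distance $r_0$. Let $\ell_1,\dots,\ell_m$ be linear forms of the position, with $\sum_i\ell_i=0$ and $|\ell_i(x)|\le m|x|_1$. Assume that $\ell_i(u^i)\ge\ell_i(u)+1$ whenever $u^i$ is not a leaf.

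Then for every node $o$ there are $p\ge1$ and a connected graph on a subset of $\cW$ that contains $o$ and $p$ leaves and has at most $(m(3mr_0+1)+1)p$ edges. The endpoints of each edge are within distance $2r_0$, and their levels differ by at most $1$.
\end{lem}

\begin{proof}
Join each node to its parents. A \emph{cluster} of level $j$ is an equivalence class of nodes of level $j$ for connectivity through nodes of level at most $j$. Each leaf is a cluster by itself, and we call the other clusters \emph{inner}. The \emph{subclusters} of an inner cluster $S$ are the clusters that contain a parent of a node of $S$. A cluster is a subcluster of at most one cluster. A \emph{fork} of $S$ is a pair of parents of one node of $S$. The forks connect the subclusters of $S$. Indeed, a path between two nodes of $S$ through levels at most $j$ alternates between nodes of $S$ and excursions to lower levels, and each excursion begins and ends in the same subcluster.

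\paragraph{Step 1. Selection of clusters}
We select some clusters and give each of them $m$ \emph{poles}, which are nodes of the cluster. Start with the cluster of $o$, all poles being $o$. Let $S$ be a selected inner cluster with poles $u_1,\dots,u_m$, and let $w_i$ be the $i$-th parent of $u_i$. Take a minimal tree whose vertices are subclusters of $S$, whose edges are forks, and which contains the clusters of $w_1,\dots,w_m$. Select all its vertices and call them the children of $S$. The $i$-th pole of a child $S'$ is $w_i$ if $w_i\in S'$. Otherwise, it is the endpoint in $S'$ of the first fork on the path from $S'$ to the cluster of $w_i$. By minimality, each side of a fork of the tree contains some $w_i$, so both endpoints of the fork are poles.

The selected clusters form a rooted tree, with $n$ inner clusters and $p\ge1$ leaves. A cluster with $k$ children uses $k-1$ forks, so $p-1$ forks are used in all. Consider the graph formed by these forks and the $mn$ edges $\{u_i,w_i\}$. By induction from the leaves, the poles of a selected cluster are connected to each other and to the selected leaves below it. Hence this graph is connected and contains $o$ and the $p$ leaves.

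\paragraph{Step 2. Counting the edges}
The \emph{span} of a selected cluster is $s(S):=\sum_i\ell_i(u_i)$. It vanishes for the root and for the leaves. Fix a selected inner cluster $S$ with $k$ children. For each $i$, the $i$-th poles of the children consist of $w_i$ and of one endpoint of each fork. Since $\sum_i\ell_i=0$ and a fork has length at most $2r_0$, each fork contributes at least $-2m^2r_0$ to the sum of the spans of the children. Moreover, $\ell_i(w_i)\ge\ell_i(u_i)+1$ if $w_i$ is not a leaf, and $\ell_i(w_i)\ge\ell_i(u_i)-mr_0$ in all cases. Therefore
\[\sum_{S'\text{ child of }S}s(S')\ge s(S)+m-2m^2r_0(k-1)-(mr_0+1)\,\#\{i:w_i\text{ is a leaf}\}.\]
Sum over the selected inner clusters. The spans cancel. Each selected leaf is a child of only one cluster, so the last cardinalities add up to at most $mp$. We obtain $mn\le2m^2r_0p+(mr_0+1)mp$, that is, $n\le(3mr_0+1)p$. The graph has at most $mn+p$ edges, as required.
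\end{proof}

\end{document}
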